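# Temporal Oscillations of Faraday Rotation in Dense Driven Media: Exact Solution and a Magic Intensity Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** The oscillating Faraday rotation in a driven tripod medium, known so far for a weak probe, is solved exactly in the adiabatic regime for any probe intensity, slow-light delay and atomic polarization. With aligned atoms the oscillations grow with density to angles of order unity. They dephase collectively even when no photon is scattered. At small amplitude their envelope is the infinite-order rogue wave of the nonlinear Schrödinger equation, with a $t^{-1/3}$ tail. This dephasing cancels at leading order when the probe is four times as intense as the coupling field.

PACS numbers: 42.50.Gy, 33.57.+c, 07.55.Ge, 02.30.Ik

&nbsp;

Nonlinear Faraday rotation (NFR) is a sensitive probe of magnetic fields [1], and electromagnetically induced transparency [2] allows it to accumulate in dense media with little loss. Malakyan [3] predicted that NFR oscillates in time in a tripod medium. There the two circular components of a linearly polarized probe and a coupling field connect three lower levels to one upper level. He found the rotation angle

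$$
\Phi=\eta+\frac{\Omega_p^2}{\Omega_c^2}\sin\eta\,\cos 2\delta t\;e^{-\gamma_d t},\qquad
\gamma_d=\gamma_0+\frac{2\Gamma\Omega_p^2\delta^2}{\Omega_c^4}. \tag{1}
$$

Here $\Omega_c$ and $\Omega_p$ are the Rabi frequencies of the coupling field and of each probe component, $\pm\delta$ are the Zeeman shifts, and $\Gamma$ and $\gamma_0$ are the optical and lower-level dephasing rates. The parameter $\eta=\delta L/v_g$ measures the slow-light delay in a cell of length $L$. Equation (1) holds to lowest order in $\Omega_p/\Omega_c$, and it omits the action on the atoms of the modulation that they imprint on the light.

Later work treated the stationary rotation [4], the beating of stored light [5], and the propagation of weak signals [6,7]. The closest nonlinear result is that of Mazets [8], who extended the adiabaton theory [9] to the tripod. He found fast and slow traveling waves for pure states and solved the unpolarized case. He reported that he could not obtain the general solution, and left the partially polarized case as a conjecture. Solitons of the undamped tripod equations are also known [10]. To our knowledge, the dynamics under continuous light in a magnetic field has not been solved.

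We solve it here in the adiabatic regime. We first reduce every mixed dark state to a pure one, and then express the output light through an explicit linear problem, with no expansion in probe intensity or cell length. From this solution we derive the envelope of the oscillations with a controlled error. It is the function of Refs. [11–13], evaluated along its time axis, and its argument vanishes at one intensity ratio.

The mechanism is as follows. The atoms occupy a two-dimensional dark subspace [14], in which their alignment precesses and modulates the light. The modulation changes the geometric phase collected per cycle by the atoms downstream, so the precession frequency depends on depth. The alignment winds into a helix, and the signal, which is a sum over the cell, decays. The frequency shift contains terms of both signs, and these can be balanced.

We begin with the model of Ref. [3]. The lower levels are $|0\rangle,|1\rangle,|2\rangle$, the upper level is $|3\rangle$, and the Hamiltonian in units of $\hbar$ is

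$$
H-|3\rangle\langle u|-|u\rangle\langle3|,\qquad
H=\delta_0|0\rangle\langle0|-\delta|1\rangle\langle1|+\delta|2\rangle\langle2|, \tag{2}
$$

where $u=\sum_j\Omega_j^*|j\rangle$ and $\Omega_0=\Omega_c$. The three transitions have equal decay rates, and hence the same propagation constant $\kappa=\Gamma/2l_0$, where $l_0$ is the resonant absorption length. Let $\rho$ be the lower-level block of the density matrix and $r$ the vector of coherences $\rho_{j3}$. With $t$ the time retarded by $z/c$,

$$
\begin{gathered}
\partial_zu=-i\kappa r,\qquad
\partial_t\rho+i[H,\rho]=i(ur^\dagger-ru^\dagger)+\text{relaxation},\\
\rho u=i(\partial_t+\Gamma+iH)r+\rho_{33}u .
\end{gathered} \tag{3}
$$

Put $\Omega=|u|$, $\zeta=\kappa z/\Omega^2$ and $\eta=\delta\kappa L/2\Omega^2$; for a weak probe this is the $\eta$ of Eq. (1). The adiabatic, nonabsorbing regime is

$$
\delta\ll\Omega,\qquad \delta\Gamma/\Omega^2\ll1,\qquad \eta\,\delta\Gamma/\Omega^2\ll1, \tag{4}
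$$

with $\delta_0=O(\delta)$. Relaxation is omitted for now. Since $r\sim\delta/\Omega$, the last of Eqs. (3) gives $\rho u=0$. The first two give $\partial_t\rho+i[H,\rho]=\kappa^{-1}\partial_z(uu^\dagger)$, whose trace shows that $\Omega$ is constant. In terms of the bright state $b=u/\Omega$ and its projector $P=bb^\dagger$,

$$
\partial_t\rho+i[H,\rho]=\partial_\zeta P,\qquad \rho P=0. \tag{5}
$$

The input light is constant, and the shifts $H$ are applied at $t=0$ to a uniform dark medium:

$$
P(0,t)=P(\zeta,0)=P_0,\qquad
\rho(\zeta,0)=q(1-P_0)+p\,Q_0,\qquad q=\frac{1-p}{2}. \tag{6}
$$

Here $P_0=b_0b_0^\dagger$, $Q_0=d_0d_0^\dagger$ projects on any dark state, and $p$ is the degree of polarization. We complete $b_0,d_0$ to an orthonormal basis with $n_0$, and write $h=(1-P_0)Hb_0$.

The mixed state can be removed exactly. Set $\ell=p\zeta$, $\tau=t-q\zeta$ and

$$
P=e^{-iqH\zeta}P'(\ell,\tau)\,e^{iqH\zeta},\qquad
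\rho=e^{-iqH\zeta}\big[q(1-P')+pQ\big]e^{iqH\zeta}. \tag{7}
$$

Substitution in Eq. (5) gives the pure-state problem for $Q=dd^\dagger$,

$$
\partial_\tau Q+i[H,Q]=\partial_\ell P',\qquad QP'=0 . \tag{8}
$$

For $\tau<0$ both projectors precess freely, as $e^{-iH\tau}P_0e^{iH\tau}$ and $e^{-iH\tau}Q_0e^{iH\tau}$. For $\tau\ge0$ the data are therefore $P'(0,\tau)=P'(\ell,0)=P_0$ and $Q(\ell,0)=Q_0$. The unpolarized part of the medium produces only a delay and a rigid rotation. At $H=0$, Eq. (7) maps the fast and slow waves of Ref. [8] to waves with delays $(1\mp p)\zeta/2$, which proves the existence of the two modes conjectured there. From now on we drop the prime.

Equation (8) has a unique global solution. In the frame rotating with $e^{-iH\tau}$, take an orthonormal triad $b,d,n$. Equation (8) says that $\langle n|\partial_\ell b\rangle=\langle n|\partial_\tau d\rangle=0$ and $\langle d|\partial_\ell b\rangle=-\langle d|\partial_\tau b\rangle$. The diagonal part of the connection is then flat and can be removed by a choice of phases. Equating mixed derivatives, we find that $a_1=\langle d|\partial_\tau b\rangle$, $a_2=\langle n|\partial_\tau b\rangle$ and $a_3=\langle n|\partial_\ell d\rangle$ obey the three-wave equations [15]

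$$
(\partial_\ell+\partial_\tau)a_1=a_3^*a_2,\qquad
\partial_\ell a_2=-a_3a_1,\qquad
\partial_\tau a_3=-a_1^*a_2 . \tag{9}
$$

The data satisfy $a_1=a_3=0$ at $\tau=0$, and $|a_1|^2+|a_2|^2=|h|^2$ at $\ell=0$. The conservation law $\partial_\ell(|a_1|^2+|a_2|^2)+\partial_\tau|a_1|^2=0$ gives $\int_0^\tau(|a_1|^2+|a_2|^2)\,d\tau'\le|h|^2\tau$, and hence $|a_3|\le|h|^2\tau/2$. The first two equations are thus linear with locally bounded coefficients, and the solution obtained along characteristics never blows up.

We now construct this solution by the factorization method [16]. Equation (8) is the compatibility condition of

$$
\partial_\tau\psi=-i(H+\lambda P)\psi,\qquad
\partial_\ell\psi=-i\lambda Q\psi,\qquad \psi(0,0)=1 . \tag{10}
$$

Integrating along the two paths around a rectangle gives

$$
\psi=U\,e^{-iK\tau}=V\,e^{-i\lambda Q_0\ell},\qquad K=H+\lambda P_0, \tag{11}
$$

where $U$ is the propagator in $\ell$ at time $\tau$, and $V$ is the propagator in $\tau$ at depth $\ell$. The matrices $U$, $V$ and $\psi$ are entire in $\lambda$, and all three are contractions for $\operatorname{Im}\lambda\le0$. Moreover,

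$$
\psi(\lambda^*)^\dagger\psi(\lambda)=1,\qquad
\det\psi=e^{-i\lambda(\tau+\ell)-i\tau\operatorname{tr}H}.
$$

For $|\lambda|$ larger than some $R\sim\delta$, the matrix $K$ has a simple eigenvalue $k=\lambda+O(\delta)$. Its eigenvector is $v\propto(k-H)^{-1}b_0$, which we normalize as

$$
v=\sum_{m\ge0}v_m\lambda^{-m}=b_0+h/\lambda+\dots,\qquad \langle b_0|v\rangle=1 .
$$

For real $\lambda$, let $F$ be the Gram–Schmidt orthonormalization of the columns $(v,d_0,n_0)$, and continue it analytically. Then $F=(v,d_0,n_0)N$, where $N$ is upper triangular and analytic at infinity, with $N(\infty)=1$. Define the explicit matrix

$$
J(\lambda)=e^{-iK\tau}F\,e^{i\lambda\Theta},\qquad \Theta=\operatorname{diag}(\tau,\ell,0). \tag{12}
$$

Our main result holds for all $\tau\ge\ell$, that is, once the slowest front has crossed the cell. *The matrix $U=\sum_{m\ge0}U_m\lambda^m$ is the only entire matrix with $U_0=1$ for which $UJ$ is analytic at infinity.* With $J_n$ the Laurent coefficients of $J$, this is the linear system

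$$
\sum_{m\ge0}U_mJ_{n-m}=0,\qquad n=1,2,\dots, \tag{13}
$$

*and the field is*

$$
b(\ell,\tau)\propto\sum_{m\ge0}U_mv_m . \tag{14}
$$

Time and depth enter only as parameters. The field in the original medium follows from Eq. (7).

To prove this, put $W=UJ=\psi Fe^{i\lambda\Theta}$. By Eq. (11), the columns of $\psi(v,d_0,n_0)e^{i\lambda\Theta}$ are

$$
Uv\,e^{-i(k-\lambda)\tau},\qquad Vd_0,\qquad \psi n_0 ,
$$

and all are bounded for $\operatorname{Im}\lambda\le0$, $|\lambda|\ge R$. The remaining factor $e^{-i\lambda\Theta}Ne^{i\lambda\Theta}$ is bounded there as well, because $N$ is upper triangular and $\tau\ge\ell\ge0$. Thus $W$ is bounded in the lower half-plane. Its determinant $e^{-i\tau\operatorname{tr}H}\det F$ stays away from zero, so $W(\lambda)=[W(\lambda^*)^\dagger]^{-1}$ is bounded in the upper half-plane. The singularity at infinity is therefore removable, and $W(\infty)$ is invertible.

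If $\tilde U$ is another solution, then $\tilde UU^{-1}=\tilde UJW^{-1}$ is entire and bounded. It equals its value $1$ at $\lambda=0$, which proves uniqueness. Finally, the terms of order $\lambda$ in

$$
\partial_\tau W=-i(H+\lambda P)W+i\lambda W\operatorname{diag}(1,0,0)
$$

show that the first column of $W(\infty)$ is proportional to $b$. The first column of $W$ is $Uv$ times a scalar that is analytic and nonzero at infinity. The constant Laurent term of $Uv$ gives Eq. (14).

Consider now the symmetric configuration of Ref. [3], with $\delta_0=0$ and a linearly polarized probe. Introduce

$$
|x\rangle=\frac{|1\rangle+|2\rangle}{\sqrt2},\qquad
|y\rangle=\frac{i(|1\rangle-|2\rangle)}{\sqrt2},\qquad
b_0=\cos\theta\,|0\rangle+\sin\theta\,|x\rangle,
$$

where $\tan^2\theta=2\Omega_p^2/\Omega_c^2$. Then $e^{-iHt}$ turns $|x\rangle$ toward $|y\rangle$ through the angle $\delta t$. We take $d_0=|y\rangle$. The atoms can be pumped into this state by the probe itself, at zero magnetic field and with the coupling field temporarily detuned. In the basis $|0\rangle,|x\rangle,|y\rangle$ the equations and data are real. The probe therefore stays linearly polarized, with $\tan\Phi=b_y/b_x$.

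The limit $\theta\to0$ at fixed time is elementary. Write $b=|0\rangle+\theta e^{-iHt}f$. Acting with Eq. (5) on $b$ gives, to first order, $\partial_\zeta f=-\rho(0,0)\,\partial_tf$. The input is $f=\cos\delta t\,|x\rangle-\sin\delta t\,|y\rangle$, and its two components are delayed by $q\zeta$ and $(q+p)\zeta$. Rotating back, we obtain for $\tau\ge\ell$

$$
\Phi=\eta+\arg\!\big[\cos p\eta+i\sin p\eta\;e^{2i(\delta t-\eta)}\big]. \tag{15}
$$

The amplitude is $\arcsin(\tan p\eta)$, and it reaches $\pi/2$ at $p\eta=\pi/4$. At $p\eta=\pi/2$ the polarization rotates uniformly with angular velocity $2\delta$.

In Ref. [3] the alignment comes from switching the probe on suddenly. In a thin unpolarized sample this gives $p=\frac12\sin^2\theta\simeq\Omega_p^2/\Omega_c^2$, and Eq. (15) reproduces the undamped Eq. (1) for $\eta\ll1$. For a given uniform $p$ and larger $\eta$, however, the factor $\sin\eta$ is absent. It arises from adding retarded contributions at a fixed probe polarization. A slice of light in fact turns through $\delta z/v_g$ as it travels, just as the alignment does in the same time, so the contributions add in phase.

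We next derive the envelope at long times. The small parameter is $\delta\ell=2p\eta$, while $\theta<\pi/2$ and $\eta$ itself are arbitrary. The argument also covers asymmetric configurations. Let $e_\pm$ be the eigenvectors of $H$ restricted to the input dark subspace, and $\omega>0$ their splitting. The other two eigenvalues of $K$ are analytic at infinity, with

$$
k_+-k_-=\omega+\frac{C_1}{\lambda}+\frac{C_2}{\lambda^2}+\dots \tag{16}
$$

In the basis $b_0,e_+,e_-$, the matrix $S$ of normalized eigenvectors of $K$ is $1+O(\delta/\lambda)$, and

$$
F=S\operatorname{diag}\big(1,\,G+O(\delta/\lambda)\big).
$$

The $2\times2$ matrix $G$ has the columns $d_0,n_0$, and we choose the phase of $n_0$ so that $\det G=1$. Put

$$
\Lambda=\frac4{\lambda\ell},\qquad X=\frac{C_1\ell\tau}{8},\qquad T=\frac{C_2\ell^2\tau}{32}. \tag{17}
$$

Multiplying $J$ on the right by a matrix that is analytic and invertible for $|\lambda|\ge R$, including infinity, does not change $U$. We may therefore drop $e^{-i(k-\lambda)\tau}$ from the first column and $e^{-i(k_++k_-)\tau/2}$ from the other two. We remove the fast precession by setting $\hat U=Z^{-1}UZ$, with the unitary matrix $Z=\operatorname{diag}(1,e^{-i\omega\tau\sigma_3/2})$. On the circle $|\Lambda|=1$, what remains of $Z^{-1}J$ equals $J_\infty(1+\epsilon)$, where

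$$
J_\infty=\operatorname{diag}\!\big(1,\;e^{2i/\Lambda}e^{-i(\Lambda X+\Lambda^2T)\sigma_3}\,G\,e^{2i\sigma_3/\Lambda}\big). \tag{18}
$$

For bounded $X$ and $T$, the error is $\epsilon=O(\delta\ell+\delta^4\ell^3\tau)$. The second term comes from the remainder in Eq. (16).

The factorization of $J_\infty$ is known [12,13]. Seek a $2\times2$ matrix $Y(\Lambda)$, analytic off the unit circle and tending to $1$ at infinity, whose boundary values satisfy

$$
Y_{\rm out}=Y_{\rm in}\,e^{-i\vartheta\sigma_3}G^{-1}e^{i\vartheta\sigma_3},\qquad
\vartheta=\Lambda X+\Lambda^2T+2/\Lambda . \tag{19}
$$

For every $G\in SU(2)$ and all real $X,T$, this problem has a unique solution. It has unit determinant and is bounded uniformly on compact sets of $(X,T)$. The function $\Psi(X,T)=2i\lim_{\Lambda\to\infty}\Lambda Y_{12}$ solves $i\Psi_T+\frac12\Psi_{XX}+|\Psi|^2\Psi=0$ and is called the rogue wave of infinite order. Direct multiplication shows that $U_\infty J_\infty=W_\infty$, with

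$$
U_\infty=\operatorname{diag}\big(1,\,e^{-2i/\Lambda}Y_{\rm out}e^{-2i\sigma_3/\Lambda}\big),\qquad
W_\infty=\operatorname{diag}\big(1,\,Y_{\rm in}e^{-i(\Lambda X+\Lambda^2T)\sigma_3}\big).
$$

To control the error, put $E=\hat UU_\infty^{-1}$ and $\epsilon'=W_\infty\epsilon W_\infty^{-1}$. The matrix $E$ is a power series in $\lambda$ with $E(0)=1$, while $E(1+\epsilon')$ contains no positive powers of $\lambda$. Hence $E-1=-[E\epsilon']_+$, where $[\ ]_+$ keeps the positive powers. This projection has unit norm in $L^2$ on the circle, so $\|E-1\|_2=O(\epsilon)$.

By Eq. (10), $U=1-i\lambda M+\dots$, where $M=\int_0^\ell Q\,d\ell'$ is the polarization summed over the cell. Comparing the terms linear in $\lambda$ in $\hat U$ and $U_\infty$ gives

$$
M_{+-}=\frac{\ell}{8}\big[e^{-i\omega\tau}\Psi(X,T)+O(\epsilon)\big],\qquad
M_{++}+M_{--}=\ell\,[1+O(\epsilon)] . \tag{20}
$$

Since $\|U_m\|\le\ell^m/m!$, Eq. (14) gives the field as $b\propto b_0-iMh+O(\delta^2\ell^2)$, uniformly in time.

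In the symmetric configuration all the constants are explicit. With $\varepsilon=\delta\cos\theta$, the eigenvalues of $K$ are the roots of $k(k^2-\delta^2)=\lambda(k^2-\varepsilon^2)$. Put $A=\delta^2\sin^2\theta$ and $w=1/(k^2-\varepsilon^2)$, where $k$ is the large root. Vieta's formulas give $k_++k_-=-Akw$ and $k_+k_-=-\varepsilon^2(1-Aw)$, so that

$$
(k_+-k_-)^2=4\varepsilon^2+A(A-4\varepsilon^2)\,w+A^2\varepsilon^2w^2 . \tag{21}
$$

The function $w=\lambda^{-2}+O(\lambda^{-4})$ is even in $\lambda$. Therefore $\omega=2\delta\cos\theta$, $X=0$ and $C_2=A(A-4\varepsilon^2)/4\varepsilon$. The error improves to $\epsilon=O(\delta\ell+\delta^5\ell^4\tau)$.

We have $h=i\delta\sin\theta\,|y\rangle$, so the pure medium rotates the probe by $\delta M_{yy}+O(\delta^2\ell^2)$. Choose

$$
e_\pm=\frac{|y\rangle\mp i(\cos\theta\,|x\rangle-\sin\theta\,|0\rangle)}{\sqrt2}.
$$

Then $d_0=(e_++e_-)/\sqrt2$ and $M_{yy}=\frac12(M_{++}+M_{--})+\operatorname{Re}M_{+-}$. The matrix $G=(1-i\sigma_2)/\sqrt2$ corresponds to the fundamental solution of Ref. [12], for which $\Psi(0,0)=4$. Adding the rigid rotation $(1-p)\eta$ from Eq. (7), we arrive at

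$$
\begin{gathered}
\Phi=\eta+p\eta\operatorname{Re}\!\Big[\tfrac14\Psi\big(0,\tfrac{\nu\tau}{16}\big)e^{-i\omega\tau}\Big]+O\big(p^2\eta^2+p^5\eta^5\delta\tau\big),\\
\nu=\delta\,p^2\eta^2\,\frac{\sin^2\theta\,(1-5\cos^2\theta)}{2\cos\theta}.
\end{gathered} \tag{22}
$$

This holds uniformly for bounded $\nu\tau$. The large-$T$ asymptotics of Ref. [12], $|\Psi(0,T)|\simeq(2/|T|)^{1/3}$, shows that the envelope falls as

$$
p\eta\,\big(2|\nu|\tau\big)^{-1/3},\qquad |\nu|\tau\gg1 . \tag{23}
$$

The oscillations thus decay algebraically, although Eq. (5) contains no dissipation.

The meaning of $\nu$ follows from the limiting problem near $\tau=0$. There the lower block of $U_\infty$ is, up to a scalar, $U_d=e^{-i\lambda\ell\sigma_1/2}$. Differentiating the factorization gives

$$
\partial_\tau U_d\,U_d^{-1}=i\Big[\frac{C_2}{2\lambda^2}\big(\sigma_3\cos\lambda\ell-\sigma_2\sin\lambda\ell\big)\Big]_+ .
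$$

The term linear in $\lambda$ yields $e^{i\omega\tau}M_{+-}\simeq\ell/2+iC_2\ell^3\tau/12$. Its derivative in $\ell$ shows that the atoms at depth $\ell$ initially precess at $\omega-C_2\ell^2/2=\omega-\nu$.

This shift changes sign at $\cos^2\theta=1/5$, that is, at the magic ratio

$$
2\Omega_p^2=4\Omega_c^2 . \tag{24}
$$

Here $T$ vanishes identically, and Eq. (22) becomes

$$
\Phi=\eta+p\eta\cos\big(2\delta\tau/\sqrt5\big)+O\big(p^2\eta^2+p^5\eta^5\delta\tau\big).
$$

The collective dephasing time rises from the order $(\delta p^2\eta^2)^{-1}$ to at least the order $(\delta p^4\eta^4)^{-1}$. The condition depends on neither density nor polarization. It requires a probe stronger than the coupling field, so a weak-probe theory cannot reveal it.

The symmetry of the configuration is essential. Second-order perturbation theory gives $C_1=|\langle e_-|h\rangle|^2-|\langle e_+|h\rangle|^2$, which is generally nonzero for $\delta_0\ne0$ or an elliptical probe. Then $X$, being linear in $\ell$, dominates in Eq. (20). The envelope becomes $\Psi(X,0)$, the Painlevé-III function that also describes ringing in two-level media [17].

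For $\eta\ll1$ we can restore relaxation in the secular approximation. Each atom then sees the input field to leading order. Eliminating $b_0$ and $|3\rangle$ adds the term $-i\Gamma hh^\dagger/\Omega^2$ to the dark-state Hamiltonian, and spontaneous emission refills the two dark states equally. Since $|\langle e_\pm|h\rangle|^2=\frac12\delta^2\sin^2\theta$, the secular effect is a uniform decay of $p$ at the rate

$$
\gamma_d=\gamma_0+\Gamma\delta^2\sin^2\theta/\Omega^2,
$$

where $\gamma_0$ is the intrinsic decay rate of the dark-state coherence. Relaxation lowers $p$ at fixed $T$, while the lossless motion advances $T$ at a rate proportional to $p^2$. Adding the two slow motions gives

$$
\Phi=\eta+p\eta\,e^{-\gamma_d\tau}\operatorname{Re}\!\big[\tfrac14\Psi(0,T)e^{-i\omega\tau}\big],\qquad
T=\frac{\nu}{32\gamma_d}\big(1-e^{-2\gamma_d\tau}\big). \tag{25}
$$

For a weak probe, $p=\Omega_p^2/\Omega_c^2$ and $|\nu|\ll\gamma_d$, this recovers Eq. (1) together with its damping rate.

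For an estimate with rubidium parameters, take $\Omega=\Gamma=2\pi\times3$ MHz, $L/l_0=100$ and $\eta=0.3$. Then $\delta=0.012\,\Gamma$, the magnetic field is about 50 mG, and the absorption $8\eta^2l_0/L$ is below 1%. With $p=1$ the amplitude is about 0.3 rad, compared with 0.03 rad from Eq. (1) at $\Omega_p^2/\Omega_c^2=0.1$. For a weak probe,

$$
\frac{|\nu|}{\gamma_d-\gamma_0}=\frac{p^2\eta L}{2l_0}=15,
$$

so the collective rate exceeds the light-induced damping in Eq. (1) by an order of magnitude. At the magic ratio it disappears, together with the density-dependent frequency shift that would bias a magnetometer. The intensity ratio must then be stabilized, because $\omega$ depends on $\theta$.

These results have different ranges of validity. Equations (7), (13) and (14) are exact consequences of the adiabatic model (5), which assumes equal coupling constants and atoms at rest. Equation (22) has a controlled error within that model. The tail (23) is established by taking $p\eta\to0$ first, and we have not proved it for $\tau\to\infty$ at fixed $p\eta$. Equation (25) rests on the secular approximation and carries no error bound.

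In conclusion, the oscillating NFR in a tripod medium is exactly solvable in the adiabatic regime at any probe intensity, delay and polarization. Its amplitude grows with density to order unity. In a dense aligned sample its lifetime is limited by a collective dephasing, whose small-amplitude envelope is the infinite-order rogue wave. Making the probe four times as intense as the coupling field removes this dephasing at leading order.
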